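\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\KInj}{KInj}
\DeclareMathOperator{\Res}{Res}
\newcommand{\D}{\mathrm{D}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\numberwithin{equation}{section}
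\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}

\title{The residually regular locus of permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every finite group $G$ and every commutative Noetherian ring $R$, we determine the points at which the derived category of permutation $RG$-modules is residually regular. We also prove that residual regularity descends and ascends along all finite separable extensions of finite degree, with no assumption on the spectra.
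\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Noetherian local ring is regular exactly when its residue field is a perfect complex. Following a proposal of Balmer, Van Rooy \cite{VR} carried this criterion over to tensor triangular geometry. Let $\mc T$ be a rigidly-compactly generated tt-category. Every point $\mc P$ of the Balmer spectrum $\Spc(\mc T^c)$ lies under at least one homological prime $\mc H$, and $\mc H$ comes with a residue object $\kappa(\mc H)\in\mc T$. One calls $\mc T$ \emph{residually regular at $\mc P$} if some such $\kappa(\mc H)$ is compact in the stalk $\mc T_{\mc P}$. Otherwise we call $\mc P$ \emph{singular}.

The main theorem of \cite{VR} concerns the derived category of permutation modules $\DPerm(G;k)$, for a finite group $G$ and a field $k$ whose characteristic $p$ divides $|G|$. It says that there are no singular points if and only if $p=2$ and the Sylow $2$-subgroups are cyclic. For all other groups it produces a singular closed point, and leaves open what the singular locus is. We determine this locus, and we allow any commutative Noetherian ring $R$ of coefficients.

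By work of Balmer--Gallauer \cite{BG25} over fields, and of G\'omez and Dubey--G\'omez \cite{Gom,DG} over rings, every point of the spectrum of $\DPerm(G;R)$ is of the form $\mc P(\mf q,K,H,\mf p)$. Here $\mf q$ is a prime of $R$, say of residue characteristic $p$, and $K$ is a $p$-subgroup of $G$. The subgroup $H\le K$ contains the Frattini subgroup $\Phi(K)$. Finally, $\mf p$ is a homogeneous prime of $H^\bullet(K/H;k(\mf q))$ that comes from no proper subgroup of $K/H$; see Definition~\ref{parameter}. For $p>0$, define $\delta(\mf q)$ by the table
\[
\begin{array}{c|cc}
\delta(\mf q) & p\in\mf q^2R_{\mf q} & p\notin \mf q^2R_{\mf q}\\ \hline
p\text{ odd} & 0 & 1\\
p=2 & 1 & 2
\end{array}
\]
For $p=0$ we take $K=1$ and $\delta(\mf q)=0$.

\begin{theorem*}[Theorem~\ref{main}]
Let $G$ be a finite group and $R$ a commutative Noetherian ring. Then $\DPerm(G;R)$ is residually regular at $\mc P(\mf q,K,H,\mf p)$ if and only if $R_{\mf q}$ is regular and
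\[
\rank\big(H/\Phi(K)\big)\le\delta(\mf q).
\]
\end{theorem*}

A field falls in the left column of the table. Its regular points are thus those with $H=\Phi(K)$ and, when $p=2$, those with $[H:\Phi(K)]=2$. This recovers the classification of \cite{VR}. The points with $H=1$ form the spectrum of $\KInj(kG)$, so the theorem includes the expectation of \cite[Remark 4.8]{VR} about this category and $\Stab(kG)$.

Over the integers many more groups occur: $\DPerm(G;\Z)$ is residually regular if and only if the Sylow subgroups of odd order are cyclic and every $2$-subgroup can be generated by two elements. Bouc \cite{Bou} met the same conditions when studying polynomial growth of cohomological Mackey functors over fields. For all $G$ and $R$ the regular locus is closed under generalisation, which settles the question of \cite[Remark 2.20]{VR} for permutation modules.

To pass between $G$ and its subgroups we use the following result. It was proved in \cite[Corollary 3.18]{VR} under two further assumptions, namely that $\Spc(\mc S^c)$ is Noetherian and that it coincides with the homological spectrum.

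\begin{theorem*}[Theorem~\ref{descent}]
Let $F\colon\mc T\to\mc S$ be a finite separable extension of finite degree and let $\mc Q\in\Spc(\mc S^c)$. Then $\mc S$ is residually regular at $\mc Q$ if and only if $\mc T$ is residually regular at $\varphi_F(\mc Q)$.
\end{theorem*}

Restriction to $K$, followed by the Frattini reduction of \cite[Proposition 4.14]{VR}, brings the main theorem down to an elementary abelian group $H\times C$. We then treat the two factors separately.

The factor $C$ never creates a singularity. To see this we use the restrictions to $C$ of the Steinberg modules of $\mathrm{SL}_2$, which were brought into play by Coulembier--Flake \cite{CF24}. Their conjecture on tensor products with these modules is now a theorem \cite{CF26,She}, but we will only need to compute one almost split sequence. Tensoring almost split sequences is an idea going back to Auslander--Carlson \cite{AC}. Non-closed points are handled by the method of passage to closed points of Benson--Iyengar--Krause--Pevtsova \cite{BIKP}.

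The factor $H$ creates a singularity precisely when one particular simple cohomological Mackey functor has infinite projective dimension. We decide when this happens with the help of theorems of Tambara and of Arnold; see \cite{Tam,BSW}. In a different direction, Balmer--Kommerell--Van Rooy \cite{BKVR} have shown that residual regularity is invariant under tt-functors that are equivalences over a Thomason subset. We do not use their result.

Section~\ref{sec:residue} collects what we need about residue objects, and Section~\ref{sec:descent} proves the descent-ascent theorem. Sections~\ref{sec:elab} and~\ref{sec:simple} deal with the factors $C$ and $H$ respectively. They are combined in Section~\ref{sec:locus}.

\section*{Conventions}

We follow the terminology of \cite{VR}. A `big' tt-category is a rigidly-compactly generated one, and a tt-functor is geometric if it preserves coproducts. A geometric functor $F\colon\mc T\to\mc S$ has a right adjoint $U$ satisfying the projection formula, and it induces maps $\varphi_F$ and $\varphi_F^h$ on Balmer spectra and homological spectra. For a tt-ideal $\mc J\subseteq\mc T^c$, both $F$ and $U$ descend to the localisations $\mc T/\Loc(\mc J)$ and $\mc S/\Loc\langle F(\mc J)\rangle$, where they remain adjoint; see the proof of \cite[Proposition 2.21]{VR}. We often use the same symbol for an object and its image in a localisation.

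Complexes are graded homologically, and $\pi_*X=\Hom^*(\unit,X)$.

\section{Residue objects}\label{sec:residue}

\begin{recollection}\label{injectives}
Let $\mc T$ be a `big' tt-category, with restricted Yoneda functor $X\mapsto\hat X$ to the module category $\mc A(\mc T)=\Mod\text{-}\mc T^c$. Let $\mc L\subseteq\mc A(\mc T)$ be a localising subcategory and write $\bar X$ for the image of $\hat X$ in $\mc A(\mc T)/\mc L$. We call $E\in\mc T$ \emph{$\mc L$-injective} if $\Hom(-,\hat E)$ is exact and vanishes on $\mc L$. In that case $\bar E$ is injective, and by \cite{Kra} we have
\[
\Hom_{\mc T}(X,E)\cong\Hom(\bar X,\bar E)\qquad\text{for all }X\in\mc T.
\]
So every map $X\to E$ extends along any $X\to Y$ that is a monomorphism modulo $\mc L$.
\end{recollection}

\begin{recollection}\label{facts}
A homological prime $\mc H$ is a maximal Serre $\otimes$-ideal of the finitely presented part of $\mc A(\mc T)$. It lies over the point $\{x\in\mc T^c\mid\hat x\in\mc H\}$, and its residue field is $\mc A(\mc T)_{\mc H}=\mc A(\mc T)/\Loc(\mc H)$. The residue object $\kappa(\mc H)$ is the $\Loc(\mc H)$-injective object with a map $\eta_{\mc H}\colon\unit\to\kappa(\mc H)$ that becomes the injective hull of the unit in $\mc A(\mc T)_{\mc H}$. Residue objects are compatible with finite localisation. We use the following facts from \cite{BKS,Bal20a,Bal20b}; see also \cite[Section 1]{VR}.
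\begin{enumerate}
\item We have $\Loc(\mc H)=\Ker(\widehat{\kappa(\mc H)}\otimes-)$, and $\kappa(\mc H)\otimes\kappa(\mc H')=0$ for $\mc H'\ne\mc H$.
\item If $x\in\mc T^c$ and $\bar x\neq0$ in $\mc A(\mc T)_{\mc H}$, then $\bar x\otimes-$ is exact and faithful.
\item A geometric functor $F$ and its right adjoint $U$ induce exact, colimit-preserving, adjoint functors $\hat F$ and $\hat U$. If $\mc H=\varphi^h_F(\mc G)$, then $\hat F^{-1}(\Loc(\mc G))=\Loc(\mc H)$, and $\kappa(\mc H)$ is a direct summand of $U(\kappa(\mc G))$.
\end{enumerate}
We also use two results of Van Rooy \cite[Proposition 2.4 and Corollary 2.19]{VR}. Suppose that $\mc T$ is residually regular at $\mc P$.
\begin{enumerate}[resume]
\item Exactly one homological prime $\mc H$ lies over $\mc P$.
\item If $\mc P$ is closed and $\Spc(\mc T^c)$ has finitely many closed points, then $\kappa(\mc H)$ is compact in $\mc T$.
\end{enumerate}
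\end{recollection}

\begin{lemma}\label{criterion}
If $x\in\mc T^c$ is nonzero and $\Loc(\mc H)$-injective, then $\kappa(\mc H)$ is a direct summand of $x^\vee\otimes x$.
\end{lemma}
\begin{proof}
We have $\Hom(-,\hat x^\vee\otimes\hat x)\cong\Hom(\hat x\otimes-,\hat x)$, so $x^\vee\otimes x$ is $\Loc(\mc H)$-injective. Note that $\bar x\neq0$ by Recollection~\ref{injectives}. Coevaluation $\unit\to x^\vee\otimes x$ splits after tensoring with $x$, so it is a monomorphism in $\mc A(\mc T)_{\mc H}$ by Recollection~\ref{facts}(b). Hence the injective hull of the unit is a summand of $\bar x^\vee\otimes\bar x$. This splitting lifts to $\mc T$ by Recollection~\ref{injectives}.
\end{proof}

\section{Descent and ascent}\label{sec:descent}

\begin{recollection}\label{separable}
A finite separable extension is a functor $F\colon\mc T\to\mc S=A\text{-}\Mod_{\mc T}$ of extension of scalars along a compact, separable, commutative ring $A$. As in \cite[Section 3]{VR}, we assume that our categories have a model, so that $\mc S$ is again a `big' tt-category. The forgetful functor $U$ is both right and left adjoint to $F$, and it preserves compact objects. The image of $\varphi^h_F$ consists of the homological primes over $\supp(A)$, by \cite[Theorem 5.12]{Bal20b}.

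Suppose that $A\neq0$ has finite degree. Then $F(A)\cong\unit\times A'$ with $\deg A'<\deg A$, by \cite[Theorem 3.6]{Bal14}. Moreover, the fibres of $\varphi_F$ are finite and discrete, and $\varphi_F$ satisfies going-up: any specialisation of $\varphi_F(\mc Q)$ is the image of a specialisation of $\mc Q$. See \cite[Section 3]{Bal16}.
\end{recollection}

\begin{lemma}\label{splitting}
Let $F\colon\mc T\to\mc S$ be a finite separable extension of finite degree and let $\mc H$ be a homological prime of $\mc T$. There are finitely many homological primes $\mc G_1,\dots,\mc G_r$ of $\mc S$ such that $\hat U^{-1}(\Loc(\mc H))=\bigcap_i\Loc(\mc G_i)$.
\end{lemma}
\begin{proof}
We first find a geometric functor $F'\colon\mc T\to\mc T'$ and a homological prime $\mc H'$ with $\varphi_{F'}^h(\mc H')=\mc H$, such that $F'(A)\cong\unit^{\times m}$ as rings for some $m\geq0$. If the point under $\mc H$ is not in $\supp(A)$, localise at that point. Otherwise lift $\mc H$ to $\mc S$, write $F(A)\cong\unit\times A'$, and apply induction on the degree to $A'$.

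Now $F'$ induces a functor $\mc S\to F'(A)\text{-}\Mod_{\mc T'}\cong(\mc T')^m$ commuting with the forgetful functors. Its components are geometric functors $F_i\colon\mc S\to\mc T'$ with $F'U\cong\bigoplus_iF_i$. Put $\mc G_i=\varphi^h_{F_i}(\mc H')$. By Recollection~\ref{facts}(c), a module $M$ satisfies $\hat UM\in\Loc(\mc H)$ if and only if $\bigoplus_i\hat F_iM\in\Loc(\mc H')$, that is, if and only if $M\in\Loc(\mc G_i)$ for all $i$.
\end{proof}

\begin{proposition}\label{summand}
Let $F\colon\mc T\to\mc S$ be a finite separable extension of finite degree, let $\mc G$ be a homological prime of $\mc S$, and put $\mc H=\varphi_F^h(\mc G)$. Then $\kappa(\mc G)$ is a direct summand of $F(\kappa(\mc H))$.
\end{proposition}
\begin{proof}
Take distinct $\mc G_1,\dots,\mc G_r$ as in Lemma~\ref{splitting} and put $\mc L=\bigcap_i\Loc(\mc G_i)$. Since $\kappa(\mc H)$ is a summand of $U(\kappa(\mc G))$, the module $\widehat{\kappa(\mc G)}$ is not in $\mc L$. By Recollection~\ref{facts}(a), $\mc G$ is one of the $\mc G_i$, say $\mc G=\mc G_1$.

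The adjunction $\hat U\dashv\hat F$ shows that $F(\kappa(\mc H))$ is $\mc L$-injective. The map $(\eta_{\mc G_i})_i\colon\unit\to\bigoplus_i\kappa(\mc G_i)$ is a monomorphism modulo $\mc L$. Therefore
\[
F(\eta_{\mc H})=\sum_i s_i\,\eta_{\mc G_i}\qquad\text{for some }s_i\colon\kappa(\mc G_i)\to F(\kappa(\mc H)).
\]
On the other hand, $F(\eta_{\mc H})$ is a monomorphism modulo $\Loc(\mc G)$. So $\eta_{\mc G}=t\circ F(\eta_{\mc H})$ for some $t\colon F(\kappa(\mc H))\to\kappa(\mc G)$. For $i\neq1$ the object $\kappa(\mc G_i)$ vanishes in $\mc A(\mc S)_{\mc G}$, whence $ts_i=0$. It follows that $ts_1\eta_{\mc G}=\eta_{\mc G}$. As $\eta_{\mc G}$ is an injective hull in $\mc A(\mc S)_{\mc G}$, the map $ts_1$ is an automorphism.
\end{proof}

\begin{theorem}\label{descent}
Let $F\colon\mc T\to\mc S$ be a finite separable extension of finite degree and let $\mc Q\in\Spc(\mc S^c)$. Then $\mc S$ is residually regular at $\mc Q$ if and only if $\mc T$ is residually regular at $\mc P=\varphi_F(\mc Q)$.
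\end{theorem}
\begin{proof}
Choose $\mc G$ over $\mc Q$ and put $\mc H=\varphi^h_F(\mc G)$. If $\mc T$ is residually regular at $\mc P$, then $\kappa(\mc H)$ is compact in $\mc T_{\mc P}$ by Recollection~\ref{facts}(d). Hence $F(\kappa(\mc H))$ is compact in $\mc S_{\mc Q}$, and so is its summand $\kappa(\mc G)$.

Conversely, suppose that $\mc S$ is residually regular at $\mc Q$. The spectrum of $\mc S'=\mc S/\Loc\langle F(\mc P)\rangle$ consists of the points that map to generalisations of $\mc P$. By going-up and discreteness of the fibres, its closed points form the finite set $\varphi_F^{-1}(\{\mc P\})$. So $\kappa(\mc G)$ is compact in $\mc S'$ by Recollection~\ref{facts}(d) and (e). The functor $\mc S'\to\mc T_{\mc P}$ induced by $U$ preserves compact objects. Thus the summand $\kappa(\mc H)$ of $U(\kappa(\mc G))$ is compact in $\mc T_{\mc P}$.
\end{proof}

\section{Steinberg modules}\label{sec:elab}

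\begin{hypothesis}\label{hypC}
In this section $k$ is a field of characteristic $p>0$ and $C$ is an elementary abelian $p$-group with basis $g_1,\dots,g_n$, where $n\ge1$. Let $\zeta_1,\dots,\zeta_n\in H^2(C;\F_p)$ be the Bocksteins of the dual basis. The spectrum of $\Stab(kC)$ is then $\Proj k[\zeta_1,\dots,\zeta_n]$. We fix a point $\mf p$ that comes from no proper subgroup of $C$.
\end{hypothesis}

The condition on $\mf p$ says that it lies on no $\F_p$-rational hyperplane. So the values $\alpha_j\in k(\mf p)$ of the functions $\zeta_j/\zeta_1$ are linearly independent over $\F_p$. Choose a finite extension $k'$ of $k(\mf p)$ containing elements $b_j$ with $b_j^{p^n}=\alpha_j$. Let $\mf m=[\alpha_1:\dots:\alpha_n]$. This is a rational point of the spectrum of $\Stab(k'C)$ that maps to $\mf p$.

The next construction, and the choice of $\lambda$ that follows it, are those of Coulembier--Flake; compare \cite[Section 2]{CF26}.

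\begin{construction}\label{steinberg}
Let $\lambda\colon C\to(k',+)$ be an injective homomorphism, and let $g\in C$ act on $k'[x]$ by $x\mapsto x+\lambda(g)$. Put $q=p^n$ and $m=p^{n-1}$, and consider the submodules
\[
V=k'[x]_{<2}\qquad\text{and}\qquad\St=k'[x]_{<m}
\]
of polynomials of bounded degree. By Taylor's formula $g$ acts as $\sum_j\lambda(g)^j\partial^{(j)}$, where the $\partial^{(j)}$ are the Hasse derivatives. The operators $\partial^{(j)}$ with $j<q$, acting on $k'[x]_{<q}$, span the algebra
\[
B=k'[u_0,\dots,u_{n-1}]/(u_0^p,\dots,u_{n-1}^p),\qquad u_i=\partial^{(p^i)}.
\]
The resulting homomorphism $k'C\to B$ satisfies
\begin{equation}\label{moore}
g_j-1\longmapsto\sum_{i=0}^{n-1}\lambda(g_j)^{p^i}u_i\pmod{\operatorname{rad}^2B}.
\end{equation}
The Moore matrix $(\lambda(g_j)^{p^i})$ is invertible because $\lambda$ is injective. So $k'C\to B$ is surjective, and hence bijective by dimension count.

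We have $\partial^{(j)}x^{p^s-1}=(-1)^jx^{p^s-1-j}$ for $j<p^s$. It follows that $k'[x]_{<q}$ is free of rank one over $B$, and that $\St\cong B/(u)$ with generator $x^{m-1}$, where $u=u_{n-1}$. The socle of $\St$ is the line of constants.
\end{construction}

\begin{lemma}\label{choice}
One can choose $\lambda$ so that $\supp(\St)=\{\mf m\}$.
\end{lemma}
\begin{proof}
The $n-1$ linear equations $\sum_jb_j^{p^r}\lambda(g_j)=0$, for $1\le r\le n-1$, have a nonzero solution $\lambda$. It is injective. If not, we could change the basis of $C$ so that $\lambda(g_n)=0$. The correspondingly transformed $b_j$ are still $\F_p$-linearly independent, so the matrix $(b_j^{p^r})_{1\le j,r\le n-1}$ is invertible, and this forces $\lambda=0$.

Put $a_j=b_j^{p^{n-1}}$. Raising the equations to suitable powers of $p$ gives $\sum_ja_j\lambda(g_j)^{p^i}=0$ for $0\le i\le n-2$. By \eqref{moore}, the element $\sum_ja_j(g_j-1)$ is a nonzero multiple of $u$ modulo $\operatorname{rad}^2B$. So the rank variety of $\St\cong B/(u)$ is the point $[a_1:\dots:a_n]$. By \cite{Car,AS}, its support in the coordinates $\zeta_j$ is $[a_1^p:\dots:a_n^p]=\mf m$.
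\end{proof}

\begin{lemma}\label{closed}
Let $\lambda$ be as in Lemma~\ref{choice} and let $\mc G$ be a homological prime of $\Stab(k'C)$ over $\mf m$. Then $\kappa(\mc G)$ is a direct summand of $\St^\vee\otimes\St$.
\end{lemma}
\begin{proof}
Let $e\colon\unit\to\Sigma\unit$ be the class of the extension $0\to k'\to V\xrightarrow{v}k'\to0$, where $v$ takes the coefficient of $x$. The map $v^{\otimes(q-1)}$ factors through the multiplication $V^{\otimes(q-1)}\to k'[x]_{<q}$, whose target is free. So it is stably zero. Since the tensor product of the residue field is right exact, $\bar v$ cannot be an epimorphism there. Hence $\bar e\neq0$. Put $\alpha=\St\otimes e$. By Recollection~\ref{facts}(b),
\begin{equation}\label{survives}
\bar\alpha\neq0\quad\text{in the residue field at }\mc G.
\end{equation}

Next we compute $\alpha$. The periodic resolution $\cdots\to B\xrightarrow{u^{p-1}}B\xrightarrow{u}B$ of $\St$ identifies $\Hom(\St,\Sigma\St)=\Ext^1_B(\St,\St)$ with $\St$ as a $B$-module. The class of an extension is obtained by lifting the generator $x^{m-1}$ and applying $u$. View $\St\otimes V$ as the space of polynomials in $x,y$ of degree $<m$ in $x$ and $<2$ in $y$. Their total degree is at most $m<q$, so $u$ acts as $\sum_i\partial_x^{(i)}\partial_y^{(m-i)}$. It sends the lift $x^{m-1}y$ to $1$. So $\alpha$ spans the socle of $\Hom(\St,\Sigma\St)$.

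The module $\St$ has period dividing two, so $\Sigma\St\cong\Sigma^{-1}\St$. Tate duality therefore identifies $\widehat{\Sigma\St}$ with the $k'$-dual of $\Hom(\St,-)$. This gives
\[
\Hom(M,\widehat{\Sigma\St})\cong M(\St)^*
\]
for every module $M$. In particular $\widehat{\Sigma\St}$ is injective, and each nonzero subobject $M\subseteq\widehat{\Sigma\St}$ has $M(\St)\ne0$. As $B$ is commutative, $M(\St)$ is a $B$-submodule of $\Hom(\St,\Sigma\St)$, so it contains $\alpha$. Thus $M$ contains the image of $\hat\alpha$, and $M\notin\Loc(\mc G)$ by \eqref{survives}. We conclude that $\Sigma\St$ is $\Loc(\mc G)$-injective, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{proposition}\label{open}
Under Hypothesis~\ref{hypC}, the category $\Stab(kC)$ is residually regular at $\mf p$.
\end{proposition}
\begin{proof}
Put $Y=\St^\vee\otimes\St$. By Lemma~\ref{closed} and Recollection~\ref{facts}(c), a residue object over $\mf p$ is a summand of $Y$ regarded as a $kC$-module. It suffices to show that this module is compact in the stalk at $\mf p$. We argue as in \cite{BIKP}.

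Choose $J$ such that $(\alpha_j)_{j\in J}$ is a transcendence basis of $k(\mf p)$ over $k$, and put $k_0=k(\alpha_j\mid j\in J)$. Then $Y$ is finite-dimensional over $k_0$. The classes $\theta_j=\alpha_j\zeta_1-\zeta_j\in H^2(C;k_0)$, for $j\in J$, vanish at $\mf m$. So they act nilpotently on the cohomology of $Y$. In $\Stab(k_0C)$, the support of $Y$ is therefore contained in that of
\[
Z=\bigotimes_{j\in J}\cone(\theta_j\colon\Sigma^{-2}\unit\to\unit).
\]
As $C$ is a $p$-group, $Y$ lies in the thick subcategory generated by $Z$. It remains to see that $Z$, regarded as a $kC$-module, is compact in the stalk.

Let $O$ be the graded endomorphism ring of the unit of the stalk. The $kC$-module $k_0$ has $\pi_*(k_0)=k_0\otimes_kO$ there. This is the localisation of $O[t_j\mid j\in J]$ at the nonzero polynomials in $k[t_j\mid j\in J]$, with $t_j$ corresponding to $\alpha_j$. The elements $t_j\zeta_1-\zeta_j$ form a regular sequence in $O[t_j\mid j\in J]$, with quotient $O$. The nonzero polynomials become units in this quotient, since the $\alpha_j$ are algebraically independent. So the $\theta_j$ form a regular sequence in $k_0\otimes_kO$, again with quotient $O$. This means that $k\to k_0\to Z$ induces an isomorphism on $\pi_*$. The stalk is generated by its unit, so $Z\cong\unit$ in it.
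\end{proof}

\section{A simple Mackey functor}\label{sec:simple}

\begin{recollection}\label{perm}
We abbreviate $\DPerm(G;R)$ to $\mc T(G;R)$. It is generated by the permutation modules $R(G/L)$, and it is equivalent to the derived category of cohomological Mackey functors over $R$; see \cite{BG23}. We simply call these \emph{Mackey functors}. A permutation module $X$ corresponds to the projective Mackey functor $L\mapsto X^L$. The homology of an object $Y$ is given by $H_i(Y)(L)=\Hom(R(G/L)[i],Y)$. A finitely generated Mackey functor over a Noetherian ring is compact if and only if it has finite projective dimension.

Let $R\to k$ be a map to a field of characteristic $p$ and let $H$ be a normal $p$-subgroup of $G$. Base change followed by the modular fixed points of \cite[Section 5]{BG25} gives a geometric functor
\[
\Psi^H\colon\mc T(G;R)\to\mc T(G/H;k),\qquad R(Y)\mapsto k(Y^H).
\]
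On a permutation module $X$ it is the quotient of $k\otimes_RX^H$ by the transfers from proper subgroups of $H$.
\end{recollection}

We need two classical results.

\begin{theorem}\label{classical}
Let $H$ be an elementary abelian $p$-group of rank $d\geq1$.
\begin{enumerate}
\item \textup{(Tambara \cite{Tam}; see \cite[Section 1]{BSW}.)} Over a field of characteristic $p$, a finitely generated Mackey functor for $H$ of finite projective dimension has projective dimension at most $d+1$.
\item \textup{(Arnold; see \cite[Theorem 1.7]{BSW}.)} If $d=1$, or if $p=d=2$, then the category of Mackey functors for $H$ over $\Z$ has finite global dimension.
\end{enumerate}
\end{theorem}

\begin{construction}\label{cN}
Let $N$ be a maximal subgroup of a $p$-group $K$, and choose a generator $g$ of $K/N$. Consider the complex
\[
u_N=\big(R(K/N)\xrightarrow{g-1}R(K/N)\to R\big)
\]
in degrees $2,1,0$, the last map being the augmentation. The identity in degree $0$ and the norm in degree $2$ define maps $a_N\colon\unit\to u_N$ and $b_N\colon\unit[2]\to u_N$, as in \cite{BG25}. Put $c_N=\cone(b_N)$. This complex is exact, and its restriction to $N$ is contractible. If $H\le N$, then $\Psi^H(c_N)$ is the analogous exact complex over $k$. If $H\not\le N$, then $\Psi^H(b_N)=0$ and $\Psi^H(c_N)\cong\unit\oplus\unit[3]$.
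\end{construction}

\begin{hypothesis}\label{hypH}
For the rest of this section $(R,\mf q,k)$ is a Noetherian local ring of residue characteristic $p$, and $H$ is an elementary abelian $p$-group of rank $d$. We allow $p=0$ if $H=1$.
\end{hypothesis}

\begin{notation}\label{simple}
Write $\Psi=\Psi^H\colon\mc T(H;R)\to\D(k)$, and let $S$ be the image of $k$ under its right adjoint. By adjunction, $S$ is the simple Mackey functor with $S(H)=k$ and $S(L)=0$ for $L<H$. It is a commutative ring object.

The endomorphism ring of $R(H/L)$ is the group ring of $H/L$, which is local. So $S$ has a minimal projective resolution $X$ whose terms are finite sums of modules $R(H/L)$, with $X_0=R$. Let $\beta_i$ be the multiplicity of the trivial module $R$ in $X_i$. By minimality $\Psi(X)$ has zero differential. Hence the graded-commutative $k$-algebra $W=H_*(\Psi S)$ has $\dim W_i=\beta_i$.
\end{notation}

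\begin{lemma}\label{betti}
The object $S$ is compact if and only if $\beta_i=0$ for $i\gg0$.
\end{lemma}
\begin{proof}
If $S$ is compact, so is $\Psi S$. Conversely, suppose that $\beta_i=0$ for $i>j$. Let $c$ be the tensor product of the $c_N$ over all maximal subgroups $N<H$. Then $c\otimes R(H/L)=0$ for every $L<H$. So $c\otimes S\cong c\otimes X_{\le j}$ is compact, where $X_{\le j}$ is the brutal truncation. By the projection formula and since $\Psi(c)\neq0$, the object $c\otimes S$ is a nonzero finite sum of shifts of $S$.
\end{proof}

The next lemma adapts a familiar argument with derivations on the Tor algebra of a local ring.

\begin{lemma}\label{dvr}
Suppose that $R$ is a discrete valuation ring with uniformiser $p$, and that $d\ge1$. Let $\nu=(p^d-1)/(p-1)$ be the number of maximal subgroups of $H$. Then $W_{2(\nu-1)}\ne0$.
\end{lemma}
\begin{proof}
Since $\mf q=pR$, the augmentations give a presentation $\bigoplus_NR(H/N)\to R\to S\to0$, where $N$ runs over the maximal subgroups. Let $Z$ be the kernel of the first map. As $\Psi(R(H/N))=0$, we get $W_1=0$ and
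\[
W_2\cong Z(H)\big/\big(pZ(H)+\text{transfers from maximal subgroups}\big).
\]
Let $\sigma_N\in R(H/N)$ be the sum of the cosets. Then $Z(H)=\{\sum r_N\sigma_N\mid\sum r_N=0\}$ is free of rank $\nu-1$. An element of $Z(N)$ has the form $w+\sum_{N'\neq N}r_{N'}\sigma_{N'}$, where $w\in R(H/N)$ has augmentation $-p\sum r_{N'}$. Its transfer is $p\sum r_{N'}(\sigma_{N'}-\sigma_N)$, which lies in $pZ(H)$. Thus $\dim W_2=\nu-1$.

By adjunction, $\Hom(Y,S[2])\cong H_2(\Psi Y)^*$ for every $Y$. In particular, a linear form on $W_2$ corresponds to a map $f\colon S\to S[2]$. Let $\mu$ be the multiplication of $S$. The two maps $f\mu$ and $\mu(f\otimes1+1\otimes f)$ from $S\otimes S$ to $S[2]$ correspond to the same linear form on
\[
(W\otimes W)_2=(W_2\otimes1)\oplus(1\otimes W_2),
\]
so they are equal. Hence $\Psi(f)$ is a derivation of $W$ of degree $-2$, whose component $W_2\to W_0=k$ is the given form. Choose a basis $x_1,\dots,x_{\nu-1}$ of $W_2$, and let $D_1,\dots,D_{\nu-1}$ be the derivations attached to the dual basis. Then $D_1\cdots D_{\nu-1}(x_1\cdots x_{\nu-1})=1$, so $x_1\cdots x_{\nu-1}\neq0$.
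\end{proof}

\begin{proposition}\label{compactS}
Under Hypothesis~\ref{hypH}, the Mackey functor $S$ is compact if and only if $R$ is regular and $d\le\delta(\mf q)$.
\end{proposition}
\begin{proof}
If $S$ is compact then $X$ is bounded, so $X^H$ is a finite free resolution of $k$ and $R$ is regular. We may therefore assume that $R$ is regular. The case $d=0$ is clear, so let $d\geq1$.

Suppose that $d\le\delta(\mf q)$. If $p=2$ and $d=1$, then the complex $k\to kH\to k$ resolves $S$. Its terms have finite projective dimension as Mackey functors over $R$, because $k$ is perfect over $R$. In the remaining cases $p\notin\mf q^2$, and $d=1$ or $p=d=2$. By Theorem~\ref{classical}(b), the Mackey functor over $\Z$ with value $\F_p$ at $H$ and zero elsewhere has a finite projective resolution. Now $p$ is a nonzerodivisor in $R$. So tensoring with $R$ gives a finite projective resolution of the Mackey functor with value $R/p$ at $H$ and zero elsewhere. The ring $R/p$ is regular, so $S$ has a finite resolution by finite sums of this functor. Hence $S$ is compact.

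Conversely, suppose that $S$ is compact. We first cut down $R$ by Nagata's change of rings argument. Let $M$ be the kernel of $\unit\to S$, so that $M(H)=\mf q$ and $M(L)=R$ for $L<H$. Suppose that there is an element $x\in\mf q\setminus(\mf q^2+pR)$. It is a nonzerodivisor on $M$ and on projectives, so $M/xM$ has finite projective dimension over $R/x$. The class of $x\in M(H)$ is killed by $\mf q$ and by all proper restrictions, so it defines a map $S\to M/xM$. The transfers into $M(H)$ lie in $pR$. Hence a linear form on $\mf q/(\mf q^2+pR)$ that sends $x$ to $1$ defines a retraction of this map. So $S$ is also compact over the regular local ring $R/x$. Moreover $p\in\mf q^2+xR$ if and only if $p\in\mf q^2$, so $\delta$ does not change. Repeating this step, we may assume that $\mf q=pR$. There are two cases.

\emph{Case 1: $R=k$.} Write $X_i=k(Y_i)$ and put $\chi(g)=\sum_i(-1)^i|Y_i^g|\in\Z$ for $g\in H$. The dimension of $X_i^L$ is the number of $L$-orbits on $Y_i$. Counting orbits gives
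\[
\frac1{|L|}\sum_{g\in L}\chi(g)=\dim S(L)\qquad\text{for all }L\le H.
\]
So $\chi(1)=0$, and $(p-1)\chi(g)=p\dim S(\langle g\rangle)$ for $g\neq1$. If $d\ge2$, this gives $\chi=0$, which contradicts the formula for $L=H$. So $d=1$ and $p-1$ divides $p$. That is, $p=2$ and $d\le\delta(\mf q)$.

\emph{Case 2: $R$ is a discrete valuation ring with uniformiser $p$.} Let $\ell$ be the projective dimension of $S$. Reducing $X_{\geq1}$ modulo $p$ gives a minimal resolution of $M/pM$ over $k$ of length $\ell-1$. By Lemma~\ref{dvr} and Theorem~\ref{classical}(a),
\[
2(\nu-1)\le\ell\le d+2.
\]
For $d\geq3$ this is impossible, as $\nu\ge2^d-1$. For $d=2$ we have $\nu-1=p$, so $p=2$. In every case $d\le\delta(\mf q)$.
\end{proof}

\section{The regular locus}\label{sec:locus}

From now on $G$ is a finite group and $R$ is a commutative Noetherian ring. For a field $k$, we write $V_G=\Spec^hH^\bullet(G;k)$ for the spectrum of $\D^b(kG)$. It is an open subset of the spectrum of $\mc T(G;k)$, called the cohomological open.

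\begin{definition}\label{parameter}
A \emph{parameter} is a quadruple $(\mf q,K,H,\mf p)$ consisting of
\begin{itemize}
\item a prime $\mf q$ of $R$, with residue field $k$ of characteristic $p\geq0$;
\item subgroups $\Phi(K)\le H\le K\le G$, where $K$ is a $p$-group (trivial if $p=0$);
\item a point $\mf p\in V_{K/H}$ over $k$ that comes from no proper subgroup of $K/H$.
\end{itemize}
We write $\mc P(\mf q,K,H,\mf p)$ for the image of $\mf p$ under the map on spectra induced by
\[
\mc T(G;R)^c\xrightarrow{\ \Res^G_K\ }\mc T(K;R)^c\xrightarrow{\ \Psi^H\ }\mc T(K/H;k)^c\longrightarrow\D^b(k(K/H)).
\]
\end{definition}

\begin{recollection}\label{points}
Every point has a parameter. Indeed, the spectra of the categories $\mc T(G;k(\mf q))$ cover that of $\mc T(G;R)$, by \cite[Section 6]{Gom}; see also \cite{DG}. Over a field, every point comes from the cohomological open of $N_G(H)/H$ for some $p$-subgroup $H$, by \cite[Section 7]{BG25}. By Quillen's theorem it then comes from an elementary abelian subgroup $K/H$, which we choose minimal. We will not need uniqueness of parameters.

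Restriction $\Res^G_K$ is the finite separable extension along the ring $R(G/K)$, whose degree is at most $[G:K]$. This is \cite[Proposition 4.10]{VR}, and the argument does not use that the coefficients form a field.
\end{recollection}

\begin{lemma}\label{reduction}
Put $\mc P=\mc P(\mf q,K,H,\mf p)$ and $E=K/\Phi(K)$. Then $\mc T(G;R)$ is residually regular at $\mc P$ if and only if $\mc T(E;R_{\mf q})$ is residually regular at $\mc P(\mf qR_{\mf q},E,H/\Phi(K),\mf p)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{descent} we may assume that $G=K$. Base change to $R_{\mf q}$ is the finite localisation at the cones of the elements $r\notin\mf q$. These cones lie in $\mc P$, so we may assume that $R=R_{\mf q}$.

The rest is the argument of \cite[Proposition 4.14]{VR}. By the condition on $\mf p$, the prime $\mc P$ contains $R(K/L)$ for every $L<K$. Let $\mc T^\circ(K)$ be the quotient of $\mc T(K;R)$ by these objects. If $N$ is a maximal subgroup containing $L$, then $R(K/L)$ is a summand of $R(K/L)\otimes R(K/N)$. So the ideal in question is generated by the modules $R(K/N)$, which are inflated from $E$. Inflation is fully faithful, that is, its right adjoint preserves the unit. The same then holds for the induced functor $\mc T^\circ(E)\to\mc T^\circ(K)$. Both sides are generated by their units, so this functor is an equivalence. It matches the two points, because inflation followed by $\Psi^H$ is $\Psi^{H/\Phi(K)}$.
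\end{proof}

\begin{hypothesis}\label{hypE}
Until Proposition~\ref{key}, the ring $(R,\mf q,k)$ is local and $E=H\times C$ is an elementary abelian $p$-group. We put $\mc P=\mc P(\mf q,E,H,\mf p)$ and write $\mc T_{\mc P}$ for the stalk of $\mc T(E;R)$. We let $\mc S$ be the stalk of $\mc T(C;k)$ at $\mf p$. Both stalks are generated by their units. The functor $\Psi^H\colon\mc T(E;R)\to\mc T(C;k)$ induces a functor $F\colon\mc T_{\mc P}\to\mc S$, which is conservative on compact objects. Its right adjoint is denoted by $U$.
\end{hypothesis}

\begin{lemma}\label{stalk}
Under Hypothesis~\ref{hypE}, the following hold.
\begin{enumerate}
\item The category $\mc S$ is the quotient of $\mc T(C;k)$ by $\Loc\langle\Psi^H(\mc P)\rangle$.
\item For $y\in\mc S^c$, the module $\pi_*(Uy)$ is Noetherian over the graded endomorphism ring of the unit of $\mc T_{\mc P}$.
\end{enumerate}
\end{lemma}
\begin{proof}
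Let $N=H\times N'$ be a maximal subgroup of $E$ containing $H$. The cones of $a_N$ and $b_N$ lie in $\mc P$. So $b_N^{-1}a_N\colon\unit\to\unit[2]$ is defined in $\mc T_{\mc P}$. Up to sign, $F$ sends it to the class of the $2$-extension $c_{N'}$, which is the Bockstein of a character with kernel $N'$. In this way we lift the classes $\zeta_j$ of Hypothesis~\ref{hypC}, and we obtain an action of $R[\zeta_1,\dots,\zeta_n]$ on $\mc T_{\mc P}$. A homogeneous polynomial whose reduction is not in $\mf p$ acts invertibly on $\mc S$. It therefore acts invertibly on $\mc T_{\mc P}$, since $F$ is conservative on compact objects. Let $O$ be the localisation of $R[\zeta_1,\dots,\zeta_n]$ at these polynomials. It is a Noetherian graded ring acting on $\mc T_{\mc P}$, and $\pi_*(Uy)=\pi_*(y)$ is finitely generated over it. This proves (b).

Every tt-ideal of a rigid category is an intersection of primes. For (a), it thus suffices to show that any prime $\mc Q$ of $\mc T(C;k)^c$ containing $\Psi^H(\mc P)$ is a generalisation of $\mf p$. Such a prime contains $c_{N'}$ for all maximal $N'<C$. Suppose that $\mc Q$ comes from $V_{C/L}$ via $\Psi^L$. By Construction~\ref{cN}, $L$ lies in every $N'$, so $L=1$ and $\mc Q\in V_C$. The functor from $\mc T(E;R)$ to the stalk at $\mc Q$ factors through $\mc T_{\mc P}$. So every homogeneous element of $k[\zeta_1,\dots,\zeta_n]$ outside $\mf p$ is invertible at $\mc Q$, as required.
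\end{proof}

Let $I\colon\mc T(H;R)\to\mc T(E;R)$ be inflation along the projection $E\to H$, and recall $S$, $X$ and $\beta_i$ from Notation~\ref{simple}.

\begin{lemma}\label{unitadj}
Under Hypothesis~\ref{hypE}, we have $U(\unit)\cong I(S)$ in $\mc T_{\mc P}$.
\end{lemma}
\begin{proof}
For $L\le E$, write $\Psi^L_\rho$ for the right adjoint of $\Psi^L$. By Lemma~\ref{stalk}(a), $U(\unit)$ is the image of $\Psi^H_\rho(\unit)$ in $\mc T_{\mc P}$. By adjunction, $\Psi^H_\rho(\unit)$ is the quotient of the Mackey functor $\unit$ with value $k$ at the subgroups $L\geq H$ and zero elsewhere. Taking fixed points of $I(X)$, we see that $I(S)$ is the quotient of $\unit$ with value $k$ at the subgroups with $LC=E$ and zero elsewhere. So there is an epimorphism $I(S)\to\Psi^H_\rho(\unit)$.

Its kernel has finite length. The composition factors are the simple functors $S_L$, with value $k$ at $L$ and zero elsewhere, for $L$ such that $LC=E$ and $L\not\geq H$. We show that these vanish in $\mc T_{\mc P}$. Such an $L$ is not contained in $H$, so there is a maximal subgroup $N\geq H$ with $L\not\le N$. Then $b_N$ is invertible in $\mc T_{\mc P}$, whereas $\Psi^L(b_N)=0$. Now $S_L=\Psi^L_\rho(y)$, where $y$ is the simple Mackey functor for $E/L$ concentrated at the trivial subgroup. The projection formula gives $b_N\otimes S_L=0$. Hence $S_L=0$ in $\mc T_{\mc P}$.
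\end{proof}

\begin{proposition}\label{key}
Under Hypothesis~\ref{hypE}, the category $\mc T(E;R)$ is residually regular at $\mc P$ if and only if $S$ is compact in $\mc T(H;R)$.
\end{proposition}
\begin{proof}
If $C=1$ then $\mc S=\D(k)$. Otherwise $\mc S$ is the stalk of $\Stab(kC)$ at $\mf p$, and Proposition~\ref{open} applies. In both cases there is a homological prime $\mc G$ over the closed point of $\mc S$ such that $y=\kappa(\mc G)$ is compact. The residue object $z=\kappa(\varphi^h_F(\mc G))$ is a nonzero summand of $Uy$. By Recollection~\ref{facts}(d), residual regularity at $\mc P$ is equivalent to compactness of $z$ in $\mc T_{\mc P}$.

If $S$ is compact, then so is $U(\unit)$ by Lemma~\ref{unitadj}. As $\mc S^c$ is the thick subcategory generated by $\unit$, it follows that $Uy$ and $z$ are compact.

Conversely, suppose that $z$ is compact. Modules induced from proper subgroups vanish in $\mc T_{\mc P}$, so the brutal truncations of $X$ give exact triangles
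\[
I(X_{\le i-1})\longrightarrow I(X_{\le i})\longrightarrow\unit[i]^{\oplus\beta_i}\xrightarrow{\ \partial_i\ }I(X_{\le i-1})[1]
\]
in $\mc T_{\mc P}$. The composite $\Psi^H\circ I$ factors through $\Psi\colon\mc T(H;R)\to\D(k)$, and $\Psi(X)$ has zero differential. So $F(\partial_i)=0$. By the projection formula $Uy\otimes\partial_i=0$, and hence $z\otimes\partial_i=0$.

The modules $\pi_*(z\otimes I(X_{\le i}))$ therefore form an ascending chain. The $i$-th successive quotient is a sum of $\beta_i$ shifted copies of $\pi_*(z)$, and $\pi_*(z)\neq0$ because the unit generates $\mc T_{\mc P}$. The union of the chain is
\[
\pi_*(z\otimes I(S))\cong\pi_*(z\otimes U\unit)\cong\pi_*(UFz).
\]
As $Fz$ is compact, this module is Noetherian by Lemma~\ref{stalk}(b). So $\beta_i=0$ for $i\gg0$, and $S$ is compact by Lemma~\ref{betti}.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite group, $R$ a commutative Noetherian ring, and $(\mf q,K,H,\mf p)$ a parameter. Then $\DPerm(G;R)$ is residually regular at $\mc P(\mf q,K,H,\mf p)$ if and only if $R_{\mf q}$ is regular and $\rank(H/\Phi(K))\le\delta(\mf q)$.
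\end{theorem}
\begin{proof}
Choose a complement $C$ to $H/\Phi(K)$ in $K/\Phi(K)$. Lemma~\ref{reduction} puts us in the situation of Hypothesis~\ref{hypE}, with $R_{\mf q}$ in place of $R$ and $H/\Phi(K)$ in place of $H$. Now combine Propositions~\ref{key} and~\ref{compactS}.
\end{proof}

Let $s_p(G)$ denote the sectional $p$-rank of $G$, that is, the largest rank of $K/\Phi(K)$ for a $p$-subgroup $K$. Note that $s_p(G)\le1$ if and only if the Sylow $p$-subgroups are cyclic.

\begin{corollary}\label{global}
The category $\DPerm(G;R)$ is residually regular if and only if $R$ is regular and $s_p(G)\le\delta(\mf q)$ for every prime $\mf q$ of residue characteristic $p>0$. In particular, $\DPerm(G;\Z)$ is residually regular if and only if $s_2(G)\le2$ and $s_p(G)\le1$ for all odd $p$.
\end{corollary}
\begin{proof}
For fixed $\mf q$, the largest rank of $H/\Phi(K)$ is $s_p(G)$. It is attained with $H=K$.
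\end{proof}

\begin{corollary}\label{fields}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item All singular points of $\DPerm(G;k)$ lie outside $V_G$. Hence $\KInj(kG)$ and $\Stab(kG)$ are residually regular.
\item All singular points of $\DPerm(G;k)$ are closed if and only if $s_p(G)\le1$, or $p=2$ and $s_2(G)=2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The points of $V_G$ have parameters with $H=1$, which gives (a). By \cite[Section 7]{BG25}, the point $\mc P(0,K,H,\mf p)$ is closed exactly when $H=K$. Every pair $(K,H)$ occurs in a parameter, as one may take $\mf p$ generic. So, when $p$ divides $|G|$, the largest rank of $H/\Phi(K)$ at a non-closed point is $s_p(G)-1$. This gives (b).
\end{proof}

\begin{corollary}\label{generalisation}
The residually regular locus of $\DPerm(G;R)$ is closed under generalisation.
\end{corollary}
\begin{proof}
Let $\mc P\subseteq\mc P'$ be primes with $\mc P$ regular, and let $(\mf q',K',H',\mf p')$ be a parameter for $\mc P'$. By going-up and Theorem~\ref{descent}, we may assume that $G=K'$. Let $(\mf q,K,H,\mf p)$ be a parameter for $\mc P$. Testing on the cones of elements of $R$ shows that $\mf q'\subseteq\mf q$, so $R_{\mf q'}$ is regular. If $K'=1$ we are done. Otherwise $\mf q$ and $\mf q'$ have the same residue characteristic $p>0$. If $p\notin\mf q^2R_{\mf q}$, then $R_{\mf q}/p$ and its localisation $R_{\mf q'}/p$ are regular, with $p$ a nonzerodivisor. It follows that $\delta(\mf q)\le\delta(\mf q')$.

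Let $N$ be a maximal subgroup of $K'$. By Construction~\ref{cN}, we have $c_N\in\mc P$ if and only if $H\le N$, and likewise for $\mc P'$ and $H'$. So every maximal subgroup containing $H$ contains $H'$, that is, $H'\le H\Phi(K')$. Since $\Phi(K)\le\Phi(K')$, the group $H'/\Phi(K')$ is a subquotient of $H/\Phi(K)$. Now Theorem~\ref{main} shows that $\mc P'$ is regular.
\end{proof}

\begin{example}
Over a field of characteristic $2$, each of the groups $C_2\times C_2$ and $Q_8$ has exactly one singular point, namely the closed point with $H=K=G$. Over $\Z$ neither has any.

Now let $p$ be odd, let $G$ be extraspecial of order $p^3$ and exponent $p$, and let $H$ be its centre. Over a field of characteristic $p$, the points of $V_{G/H}$ with $K=G$ are regular, since $H=\Phi(G)$. The remaining ones, which are the closed point and the $p+1$ points defined over $\F_p$, are singular. So regularity is not determined by $H$ alone.
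\end{example}

\begin{remark}
Corollary~\ref{generalisation} does not hold for all `big' tt-categories, even when the spectrum is finite. Let $R$ be a valuation ring of rank two with principal maximal ideal, whose localisation at the height one prime has value group $\mathbb Q$. The residue objects of $\D(R)$ are the usual residue fields; see \cite[Example 2.2]{VR}. The one at the closed point is perfect. The one at the height one prime is not finitely presented over the local ring, so that point is singular.
\end{remark}

\end{document}
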